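# A direct proof of the Geiss–Toivola $L_p$-approximation theorem on the Gaussian space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiss and Toivola showed that, for $2\le p<\infty$, the $L_p$-error of a Riemann approximation of a stochastic integral driven by the $d$-dimensional (geometric) Brownian motion is equivalent to the norm of a weighted square function of a Hessian. We obtain both inequalities by applying Itô's formula to one real-valued process. The argument covers the same random time-nets and gives explicit constants that do not depend on $d$. The resulting characterizations of the approximation rates, by a Riemann–Liouville operator and by Gaussian Besov spaces, are proved in full as well.

## 1. Introduction

This paper concerns the error made when a stochastic integral is replaced by a Riemann sum, and the way this error reflects the fractional smoothness of the terminal value. In $L_2$ the errors on different intervals of a time-net are orthogonal and can be studied one at a time; see [5, 6, 7, 11, 12]. For $2<p<\infty$ this reduction is lost, and the problem was solved by Geiss and Toivola [9]. Our aim is a simpler proof of their theorem.

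We first fix the setting. Let $W=(W_t)_{t\in[0,1]}$ be a standard $d$-dimensional Brownian motion with augmented natural filtration $(\mathcal F_t)$. The integrator is $Y_t=y(t,W_t)$, where either
$$y(t,x):=x\qquad\text{or}\qquad y(t,x):=(e^{x_k-t/2})_{k=1}^d .$$
We put $\delta:=0$ and $\sigma(y):=I_d$ in the first case, and $\delta:=1$ and $\sigma(y):=\operatorname{diag}(y)$ in the second. Thus $dY_t=\sigma(Y_t)\,dW_t$.

Throughout, $2\le p<\infty$ and $g$ is a Borel function with $g(Y_1)\in L_p$. For $G(t,y):=\mathbb E(g(Y_1)\mid Y_t=y)$ and $t<1$ we let
$$\Gamma_t:=\Big(\Big(\sigma_{kk}\sigma_{ll}\frac{\partial^2G}{\partial y_k\partial y_l}\Big)(t,Y_t)\Big)_{k,l=1}^d ,$$
and $H_t$ denotes the Hilbert–Schmidt norm of $\Gamma_t$. In [9] this is written $H_G(t,Y_t)$.

**Definition 1.1.** (i) The class $\mathcal T^{\rm rand}$ consists of the finite sequences of stopping times $0=\tau_0\le\dots\le\tau_{n-1}<\tau_n=1$ in which every $\tau_i$ is $\mathcal F_{\tau_{i-1}}$-measurable.

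(ii) For $\tau\in\mathcal T^{\rm rand}$ and $\mathcal F_{\tau_{i-1}}$-measurable random vectors $v_{i-1}$, the error process is
$$C_t(\tau,v):=\int_0^t\nabla G(u,Y_u)\cdot dY_u-\sum_{i=1}^n v_{i-1}\cdot(Y_{\tau_i\wedge t}-Y_{\tau_{i-1}\wedge t}).$$
For the *Riemann coefficients* $v_{i-1}=\nabla G(\tau_{i-1},Y_{\tau_{i-1}})$ we write $C_t(\tau)$.

(iii) The square function of the net is
$$S(\tau):=\Big(\sum_{i=1}^n\int_{\tau_{i-1}}^{\tau_i}(\tau_i-t)H_t^2\,dt\Big)^{1/2}.$$

The results and the method are as follows.

(1) The central statement is [9, Theorems 1.4 and 5.1]. Its full form, which includes the lower bound for other coefficients $v$, is Theorem 5.1 below. In particular:

**Theorem 1.2.** *There is a $c\ge1$, depending only on $p$, such that*
$$c^{-1}\|S(\tau)\|_{L_p}\le\|C_1(\tau)\|_{L_p}\le c\,\|S(\tau)\|_{L_p}\qquad\text{for all }\tau\in\mathcal T^{\rm rand}.$$

The proof in [9] writes the error as an iterated stochastic integral. This integral is estimated by the Burkholder–Davis–Gundy inequalities in scalar and in Hilbert space form, the latter through a Haar expansion and a stochastic Fubini argument. A convexity inequality for conditional expectations removes the coefficients $v$, and Gronwall's lemma handles the geometric case. We know of no other proof for $p>2$. The later work [8] treats $L_2$ and weighted BMO, and quotes the $L_p$-result.

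(2) We use instead the process
$$X_t=C_t^2+w(r_t)|Z_t|^2 .$$
Here $Z$ is the integrand of the error $C$, $r_t$ is the time left until the next point of the net, and $w$ is a weight with $w(0)=0$. The second term accounts for the error that the present value of $Z$ will cause before the next net point, and it vanishes as that point is approached. So the process $X$ runs through the entire net and ends at the squared error.

The weight $w(r)=r/2$ gives the lower bound. The choice of $v$ only adds upward jumps to $X$, which can be discarded. A solution of $w'=(2p-1)(1+2w)$ gives the upper bound. Apart from basic properties of the heat kernel, the proof needs only Itô calculus, Hölder's inequality and Doob's martingale theorems. None of the tools listed in (1) enters.

(3) For $0<\theta\le1$ consider the nets $\tau_n^\theta:=(1-(1-i/n)^{1/\theta})_{i=0}^n$, which are equidistant if $\theta=1$, and the Riemann–Liouville operator
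$$D_1^{Y,\theta}g(Y_1):=\Big(\int_0^1(1-t)^{1-\theta}H_t^2\,dt\Big)^{1/2}.$$
Theorems 5.3 and 5.4 below are the rate theorems [9, Theorems 5.5 and 5.7]. They contain the following statement, which is [9, Theorems 1.2 and 1.3].

**Theorem 1.3.** *Let $f(x):=g(y(1,x))$.*

(i) *For $0<\theta\le1$, one has $\sup_n\sqrt n\,\|C_1(\tau_n^\theta)\|_{L_p}<\infty$ if and only if $D_1^{Y,\theta}g(Y_1)\in L_p$.*

(ii) *For $0<\theta<1$, one has $\sup_n n^{\theta/2}\|C_1(\tau_n^1)\|_{L_p}<\infty$ if and only if $f$ lies in the Gaussian Besov space $\mathbb B^\theta_{p,\infty}$.*

Part (ii) needs the description of the Besov spaces in [9, Theorem 3.1], so we prove that too, in Section 3. Nothing else depends on Section 3, and no result of [9] is assumed.

(4) Several ingredients are borrowed.

- The equation for $Z$ and the cut-off at a time $T<1$ come from [9]. One-interval computations with $Z$ belong to the $L_2$-theory [6, 12].
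- Proving moment inequalities by Itô's formula goes back to Novikov [14] and to Getoor and Sharpe [10]; compare also Burkholder's method of special functions [3]. Estimating a quotient and then using Hölder's inequality is a known device; see, for example, [15, Section 4].
- Our lower bound ends with the integration by parts that underlies the Garsia–Neveu lemma [4].
- The passage from Theorem 1.2 to the rates is a condensed form of the one in [9]. Section 3 also follows the plan of [9], with geometric series in place of Hardy inequalities and a conditional expectation as the smoothing operator.

What we add is the process $X$ and the choice of its weights.

## 2. Preliminaries

**Notation.** Vectors are columns, and $|\cdot|$ is the Euclidean or Hilbert–Schmidt norm. We write $\|\cdot\|_p$ for the $L_p$-norm with respect to $\mathbb P$ or to the standard Gaussian measure $\gamma_d$.

**The heat extension.** Let $f(x):=g(y(1,x))$ and $F(t,x):=\mathbb Ef(x+W_{1-t})=G(t,y(t,x))$. The values of $F$, of its spatial gradient and of its Hessian at $(t,W_t)$ are denoted by $F_t$, $\nabla F_t$ and $D^2F_t$. By Lemma A.1 these are continuous $L_p$-martingales on $[0,1)$, and
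$$dF_t=\nabla F_t\cdot dW_t,\qquad d(\nabla F_t)=D^2F_t\,dW_t. \tag{2.1}$$
Moreover, $F_t=\mathbb E(f(W_1)\mid\mathcal F_t)\to F_1=g(Y_1)$ almost surely and in $L_p$. The chain rule gives
$$\sigma(Y_t)\nabla G(t,Y_t)=\nabla F_t,\qquad \Gamma_t=D^2F_t-\delta\operatorname{diag}(\nabla F_t). \tag{2.2}$$
In particular, $\Gamma$ is a continuous $L_p$-martingale on $[0,1)$.

**Gaussian Sobolev and Besov spaces.** The space $\mathbb D_{1,2}$ is the closure of the polynomials under the norm $(\|f\|_2^2+\|\nabla f\|_2^2)^{1/2}$. Equivalently, it consists of the $f\in L_2(\gamma_d)$ with weak gradient in $L_2(\gamma_d)$; see [2, Section 1.5]. Its subspace $\mathbb D_{1,p}$ is given by $\|f\|_{\mathbb D_{1,p}}:=(\|f\|_p^p+\|\nabla f\|_p^p)^{1/p}<\infty$. Put
$$K(f,\lambda):=\inf\{\|f_0\|_p+\lambda\|f_1\|_{\mathbb D_{1,p}}:f=f_0+f_1\}.$$
For $0<\theta<1$ and $1\le q\le\infty$, the real interpolation space $\mathbb B_{p,q}^\theta:=(L_p,\mathbb D_{1,p})_{\theta,q}$ has the norm $\|\lambda^{-\theta}K(f,\lambda)\|_{L_q((0,\infty),d\lambda/\lambda)}$; see [1]. Note that $K(f,\lambda)=\|f\|_p$ for $\lambda\ge1$.

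**A moment inequality.** In Section 3, and only there, we use that
$$\Big\|\int_s^tU_u\,dW_u\Big\|_p\le b_p\Big(\int_s^t\|U_u\|_p^2\,du\Big)^{1/2} \tag{2.3}$$
for progressively measurable matrix-valued $U$, where $b_p$ depends only on $p$. This is the upper Burkholder–Davis–Gundy inequality (see [13]) followed by Minkowski's inequality in $L_{p/2}$.

## 3. Fractional smoothness and the heat extension

For $0<s\le1$ let
$$\phi_0(s):=\|F_1-F_{1-s}\|_p,\qquad \phi_1(s):=\sqrt s\,\|\nabla F_{1-s}\|_p,\qquad \phi_2(s):=s\,\|D^2F_{1-s}\|_p ,$$
and extend these functions by zero to $s>1$. The norm $[\phi]:=\|s^{-\theta/2}\phi(s)\|_{L_q((0,\infty),ds/s)}$ satisfies $[\phi(\lambda\,\cdot)]=\lambda^{\theta/2}[\phi]$.

**Theorem 3.1.** *Let $0<\theta<1$, $1\le q\le\infty$ and $f\in L_p(\gamma_d)$. For each $k=0,1,2$, the quantity $\|f\|_p+[\phi_k]$ is equivalent to $\|f\|_{\mathbb B_{p,q}^\theta}$, with constants depending only on $(p,\theta,q)$.*

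*Proof.* (a) *Comparison of the three quantities.* Lemma A.1 gives
$$\phi_1\le\phi_0\le2\|f\|_p\qquad\text{and}\qquad\phi_2\le\sqrt2\,\phi_0. \tag{3.1}$$
The norms $\|\nabla F_t\|_p$ and $\|D^2F_t\|_p$ are nondecreasing in $t$. Hence (2.1) and (2.3), applied between the times $1-2s$ and $1-s$, show for $s\le1/2$ that
$$\phi_0(2s)\le\phi_0(s)+b_p\phi_1(s),\qquad \phi_1(s)\le2^{-1/2}\phi_1(2s)+b_p\phi_2(s).$$
We iterate the first inequality towards $0$, where $\phi_0(0+)=0$. We iterate the second until the argument lies in $(1/2,1]$, and then use (3.1). For $s\le1$ this yields
$$\phi_0(s)\le b_p\sum_{j\ge1}\phi_1(2^{-j}s),\qquad \phi_1(s)\le2\sqrt{2s}\,\|f\|_p+b_p\sum_{j\ge0}2^{-j/2}\phi_2(2^js).$$
The series $\sum_j2^{-j\theta/2}$ and $\sum_j2^{-j(1-\theta)/2}$ converge, so $[\phi_0]\le c[\phi_1]$ and $[\phi_1]\le c(\|f\|_p+[\phi_2])$. Together with (3.1), this makes the three quantities equivalent.

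(b) *The $K$-functional.* By the substitution $\lambda=\sqrt s$, it remains to show that
$$\frac{\phi_0(s)}{2\vee b_p}\le K(f,\sqrt s)\le2\phi_0(s)+\sqrt s\,\|f\|_p\qquad\text{for }0<s\le1 .$$

Let $f=f_0+f_1$ with $f_1\in\mathbb D_{1,p}$. The gradient martingale of the heat extension of $f_1$ is $\mathbb E(\nabla f_1(W_1)\mid\mathcal F_t)$. This is clear for polynomials and extends to $\mathbb D_{1,2}$ by (A.1). So (2.3) gives $\phi_0(s)\le2\|f_0\|_p+b_p\sqrt s\,\|\nabla f_1\|_p$, which proves the left inequality.

For the right one, put $t:=1-s$ and $f_1(x):=F(t^2,tx)$. Given $W_1=x$, the vector $W_t$ has law $N(tx,t(1-t)I_d)$. Therefore $f_1(W_1)=\mathbb E(F_t\mid W_1)$, and Jensen's inequality gives $\|f-f_1\|_p\le\phi_0(s)$ and $\|f_1\|_p\le\|f\|_p$. Since $tW_1$ has the law of $W_{t^2}$, we also have
$$\sqrt s\,\|\nabla f_1\|_p=\sqrt s\,t\,\|\nabla F_{t^2}\|_p\le\phi_1(s)\le\phi_0(s).\qquad\square$$

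## 4. The Riemann–Liouville operator and the square function

For $0<\theta\le1$ the size of a net is measured by
$$|\tau|_\theta:=\max_{1\le i\le n}\frac{\tau_i-\tau_{i-1}}{(1-\tau_{i-1})^{1-\theta}},\qquad|\tau|:=|\tau|_1 .$$
The relation between $S(\tau)$ and $D_1^{Y,\theta}$ holds path by path.

**Lemma 4.1.** *One has $|\tau_n^\theta|_\theta\le1/(\theta n)$ and, almost surely,*
$$S(\tau)\le\sqrt{|\tau|_\theta}\;D_1^{Y,\theta}g(Y_1),\qquad D_1^{Y,\theta}g(Y_1)\le\liminf_{n\to\infty}\sqrt{2\theta n}\;S(\tau_n^\theta).$$

*Proof.* The function $t\mapsto(\tau_i-t)/(1-t)^{1-\theta}$ is nonincreasing on $[\tau_{i-1},\tau_i)$, so it is at most $|\tau|_\theta$ there. This gives the bound for $S(\tau)$.

Write $\tau_n^\theta=(t_i)_{i=0}^n$. By the mean value theorem, $t_i-t_{i-1}=(1-\xi_i)^{1-\theta}/(\theta n)$ for some $\xi_i\in[t_{i-1},t_i]$. Hence $|\tau_n^\theta|_\theta\le1/(\theta n)$.

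Fix $T<1$. For $t_i\le T$, the $i$th integral in $S(\tau_n^\theta)^2$ equals $\frac12(t_i-t_{i-1})^2H_{\eta_i}^2$ for some $\eta_i\in[t_{i-1},t_i]$. As $H$ is uniformly continuous on $[0,T]$,
$$2\theta n\,S(\tau_n^\theta)^2\ge\sum_{i\ge1:\,t_i\le T}(1-\xi_i)^{1-\theta}H_{\eta_i}^2\,(t_i-t_{i-1})\longrightarrow\int_0^T(1-t)^{1-\theta}H_t^2\,dt .$$
Now let $T\uparrow1$. $\square$

## 5. The approximation problem in $L_p$

### Equivalence of the error and the square function

**Theorem 5.1.** *Let $\tau\in\mathcal T^{\rm rand}$, and let the coefficients $v$ be either bounded or the Riemann coefficients. Then*
$$\|S(\tau)\|_p\le\sqrt{2p}\;\|C_1(\tau,v)\|_p\qquad\text{and}\qquad\|C_1(\tau)\|_p\le c_p\|S(\tau)\|_p ,$$
*and all these norms are finite. With $a:=2p-1$ one can take $c_p=\sqrt{2a(e^{2a}-1)}$, and $c_p=\sqrt2\,a$ if $Y=W$.*

Simple random vectors are bounded, so the first inequality contains the lower bound for the infimum over $v$ in [9, Theorem 5.1].

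*Proof.* In steps (a)–(c) we fix $0<T<1$ and work on $[0,T]$. Put $m:=p/2$, $\rho_i:=\tau_i\wedge T$ and $C:=C(\tau,v)$.

(a) *The process $X$.* For $t\in[\rho_{i-1},\rho_i)$ let
$$r_t:=\rho_i-t,\qquad Z_t:=\nabla F_t-\sigma(Y_t)v_{i-1},$$
and let $r_T:=0$, $Z_T:=0$. The process $r$ is adapted because $\tau_i$ is $\mathcal F_{\tau_{i-1}}$-measurable. Set
$$B_t:=\int_0^tr_uH_u^2\,du .$$
By (2.1) and (2.2) we have $dC_t=Z_t\cdot dW_t$. On each $[\rho_{i-1},\rho_i)$ we also have $dZ_t=\Lambda_t\,dW_t$, where
$$\Lambda_t:=D^2F_t-\delta\operatorname{diag}(\sigma(Y_t)v_{i-1})=\Gamma_t+\delta\operatorname{diag}(Z_t).$$
Consequently,
$$H^2\le2|\Lambda|^2+2|Z|^2\qquad\text{and}\qquad|\Lambda|^2\le2H^2+2|Z|^2. \tag{5.1}$$

Doob's $L_2$-inequality gives
$$\mathbb E\sup_{t\le T}\big(|Z_t|^2+C_t^2\big)<\infty. \tag{5.2}$$
Indeed, it suffices to treat $Z$. For bounded $v$, apply the inequality to $\nabla F$ and $Y$. For the Riemann coefficients, the term $\sigma(Y_t)v_{i-1}$ in $Z_t$ equals $\sigma(Y_t)\sigma(Y_{\rho_{i-1}})^{-1}\nabla F_{\rho_{i-1}}$. This is an $L_2$-martingale from time $\rho_{i-1}$ on: it is constant if $Y=W$, and otherwise $\mathbb E((Y^{(k)}_T/Y^{(k)}_{\rho_{i-1}})^2\mid\mathcal F_{\rho_{i-1}})\le e$.

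Given a nonnegative $w\in C^1[0,1]$ with $w(0)=0$, define
$$X:=C^2+w(r)|Z|^2,\qquad Q:=|Z|^2+w(r)|\Lambda|^2 .$$
Then $X\ge0$ and $X_T=C_T^2$. Itô's formula on the intervals $[\rho_{i-1},\rho_i)$ yields
$$X_t=\int_0^t\big(Q_u-w'(r_u)|Z_u|^2\big)\,du+N_t+J_t . \tag{5.3}$$
Here $N:=2\int_0^\cdot(CZ+w(r)\Lambda^\top Z)\cdot dW$ is a continuous local martingale, and $J_t$ is the sum of $X_0$ and the jumps of $X$ in $(0,t]$. By the Cauchy–Schwarz inequality,
$$d\langle N\rangle\le4\big(|C||Z|+w(r)|Z||\Lambda|\big)^2dt\le4XQ\,dt. \tag{5.4}$$
Jumps occur only at net points. There the left limit of $w(r)|Z|^2$ is zero, because $w(0)=0$. Hence $J$ is nonnegative and nondecreasing. For the Riemann coefficients, $Z$ vanishes at the net points, so $J=0$.

(b) *Lower bound.* Take $w(r):=r/2$. By (5.1) and $r\le1$, the drift in (5.3) satisfies
$$Q-w'(r)|Z|^2=\tfrac12|Z|^2+\tfrac r2|\Lambda|^2\ge\tfrac r4H^2 .$$
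Thus $dX\ge\frac14\,dB+dN$. For $R>0$ let $\beta:=(B\wedge R)^{m-1}$, with $\beta\equiv1$ if $p=2$. This process is continuous, bounded and nondecreasing, and $X\ge0$. So the product rule gives
$$\beta_tX_t\ge\frac14\int_0^t\beta\,dB+\int_0^t\beta\,dN\ge\frac{(B_t\wedge R)^m}{2p}+\int_0^t\beta\,dN .$$
By this inequality and (5.2), the local martingale $\int_0^\cdot\beta\,dN$ is bounded above by an integrable random variable. It is therefore a submartingale, and its mean is nonnegative. At $t=T$ we get
$$\mathbb E(B_T\wedge R)^m\le2p\;\mathbb E\big[(B_T\wedge R)^{m-1}C_T^2\big].$$
Hölder's inequality and $R\uparrow\infty$ give
$$\|\sqrt{B_T}\|_p\le\sqrt{2p}\,\|C_T\|_p. \tag{5.5}$$

(c) *Upper bound.* Let $v$ be the Riemann coefficients, so that $X$ is continuous and $X_0=0$. By Itô's formula, (5.3) and (5.4),
$$d(X^p)\le pX^{p-1}\big(aQ-w'(r)|Z|^2\big)\,dt+pX^{p-1}dN .$$
Take $w(r):=(e^{2ar}-1)/2$, which solves $w'=a(1+2w)$. Then (5.1) and the convexity of $w$ give
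$$aQ-w'(r)|Z|^2\le2a\,w(r)H^2\le\kappa\,rH^2,\qquad\kappa:=a(e^{2a}-1).$$
If $Y=W$, then $|\Lambda|=H$, and the choice $w(r):=ar$ gives the final bound with $\kappa:=a^2$.

Let $\varepsilon>0$, $A:=\varepsilon+B$ and $x:=X/A$. With the continuous local martingale $M:=p\int_0^\cdot X^{p-1}A^{-m}dN$ we obtain
$$
\begin{aligned}
d\Big(\frac{X^p}{A^m}\Big)&\le\Big(p\kappa\frac{X^{p-1}}{A^m}-m\frac{X^p}{A^{m+1}}\Big)dA+dM\\
&=(2\kappa-x)\,x^{p-1}\,d(A^m)+dM\\
&\le(2\kappa)^p\,d(A^m)+dM .
\end{aligned}
$$
Localization and Fatou's lemma give $\mathbb E\big[|C_T|^{2p}A_T^{-m}\big]\le(2\kappa)^p\,\mathbb EA_T^m$. By the Cauchy–Schwarz inequality,
$$\mathbb E|C_T|^p\le\big(\mathbb E\big[|C_T|^{2p}A_T^{-m}\big]\big)^{1/2}\big(\mathbb EA_T^m\big)^{1/2}\le(2\kappa)^{p/2}\,\mathbb EA_T^m .$$
Letting $\varepsilon\downarrow0$, we arrive at
$$\|C_T(\tau)\|_p\le\sqrt{2\kappa}\,\|\sqrt{B_T}\|_p. \tag{5.6}$$

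(d) *The limit $T\uparrow1$.* The variables $B_T=\sum_i\int_{\tau_{i-1}}^{\tau_i}((\tau_i\wedge T)-t)^+H_t^2\,dt$ increase to $S(\tau)^2$. For bounded $v$, the process $C(\tau,v)$ is an $L_p$-martingale on $[0,1]$, so (5.5) gives the lower bound. The case $v=0$ shows that $S(\tau)\in L_p$.

By (5.2) and (5.6), $(C_t(\tau))_{t<1}$ is then an $L_p$-bounded martingale. It converges to $C_1(\tau)$ almost surely by continuity, and hence in $L_p$. So both (5.5) and (5.6) pass to the limit for the Riemann coefficients. $\square$

**Remark 5.2.** Linear growth of $c_p$ for the Brownian motion, and exponential growth for the geometric one, cannot be avoided. Take $d=1$ and the net $\{0,1\}$. For $Y=W$ and $g(y)=y^2$ we have $S=\sqrt2$ and $C_1=W_1^2-1$, whose $L_p$-norm is of order $p$. In the geometric case, $g=\log$ gives $S=1/\sqrt2$ and $C_1=W_1+1-Y_1$, where $\|Y_1\|_p=e^{(p-1)/2}$.

### Adapted time-nets

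**Theorem 5.3.** *For $0<\theta\le1$ the following are equivalent:*

(i) $D_1^{Y,\theta}g(Y_1)\in L_p$;

(ii) $\sup_{\tau\in\mathcal T^{\rm rand}}\|C_1(\tau)\|_p\big/\|\sqrt{|\tau|_\theta}\|_\infty<\infty$;

(iii) $\sup_n\sqrt n\,\|C_1(\tau_n^\theta)\|_p<\infty$.

*Moreover, every $\tau\in\mathcal T^{\rm rand}$ satisfies*
$$\|C_1(\tau)\|_p\le c_p\big\|\sqrt{|\tau|_\theta}\,D_1^{Y,\theta}g(Y_1)\big\|_p .$$

*Proof.* The last inequality follows from Theorem 5.1 and Lemma 4.1, and it gives (i)$\Rightarrow$(ii). The bound $|\tau_n^\theta|_\theta\le1/(\theta n)$ gives (ii)$\Rightarrow$(iii). Finally, Lemma 4.1, Fatou's lemma and Theorem 5.1 show that
$$\|D_1^{Y,\theta}g(Y_1)\|_p\le2\sqrt{p\theta}\;\liminf_n\sqrt n\,\|C_1(\tau_n^\theta)\|_p ,$$
so (iii) implies (i). $\square$

### Equidistant time-nets

**Theorem 5.4.** *For $0<\theta<1$ the following are equivalent:*

(i) $f\in\mathbb B_{p,\infty}^\theta$;

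(ii) $\sup_{\tau\in\mathcal T^{\rm rand}}\|C_1(\tau)\|_p\big/\||\tau|^{\theta/2}\|_\infty<\infty$;

(iii) $\sup_nn^{\theta/2}\|C_1(\tau_n^1)\|_p<\infty$.

*Moreover, let $\tau\in\mathcal T^{\rm rand}$, $\psi(t):=|\tau|\wedge(1-t)$ and $1/p=1/p_1+1/p_2$ with $p\le p_1,p_2\le\infty$. Then*
$$\|C_1(\tau)\|_p\le c_p\Big(\int_0^1\|\sqrt{\psi(t)}\|_{p_1}^2(1-t)^{\theta-2}dt\Big)^{1/2}\sup_{t<1}\,(1-t)^{1-\theta/2}\|H_t\|_{p_2}. \tag{5.7}$$

*Proof.* On $[\tau_{i-1},\tau_i)$ we have $\tau_i-t\le\psi(t)$. The inequalities of Minkowski and Hölder give
$$\|S(\tau)\|_p^2\le\int_0^1\|\sqrt{\psi(t)}\|_{p_1}^2\|H_t\|_{p_2}^2\,dt ,$$
and (5.7) follows from Theorem 5.1.

By (2.2) and (3.1), the norms $\|H_t\|_p$ and $\|D^2F_t\|_p$ differ by at most $2(1-t)^{-1/2}\|f\|_p$. So Theorem 3.1 shows that (i) is equivalent to
$$\sup_{t<1}\,(1-t)^{1-\theta/2}\|H_t\|_p<\infty. \tag{5.8}$$
For $h:=\||\tau|\|_\infty$ we have $\int_0^1(h\wedge s)s^{\theta-2}ds\le h^\theta/(\theta(1-\theta))$. Hence (5.7) with $p_1=\infty$ gives (i)$\Rightarrow$(ii). Assertion (iii) is a special case of (ii).

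Assume (iii), fix $t<1$, and put $n:=\lceil1/(1-t)\rceil$. Then $t\le1-1/n$ and $n\le2/(1-t)$. By the Cauchy–Schwarz inequality,
$$\int_{1-1/n}^1(1-u)H_u\,du\le\frac{S(\tau_n^1)}{\sqrt2\,n},$$
and the right-hand side is integrable. Since $\Gamma$ is a martingale,
$$\frac{\Gamma_t}{2n^2}=\mathbb E\Big(\int_{1-1/n}^1(1-u)\Gamma_u\,du\;\Big|\;\mathcal F_t\Big).$$
With Theorem 5.1 and (iii) we conclude that $\|H_t\|_p\le\sqrt2\,n\,\|S(\tau_n^1)\|_p\le c\,n^{1-\theta/2}$, where $c$ does not depend on $t$. This proves (5.8). $\square$

## 6. Further remarks

Steps (b) and (c) of the proof of Theorem 5.1 use only (5.1)–(5.4) and the properties of $J$. They do not use that the integrand is a function of $(t,Y_t)$, which may be helpful for path-dependent terminal conditions.

The $\mathcal F_{\tau_{i-1}}$-measurability of $\tau_i$ is needed for one purpose, namely to make $r$ adapted. Whether this hypothesis can be dropped is asked in [9, Section 6], and the present argument does not decide it.

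## Appendix

For completeness we verify the standard facts about the heat extension that were used above.

**Lemma A.1.** *Let $f\in L_p(\gamma_d)$. Then $F$ is smooth on $[0,1)\times\mathbb R^d$, the processes $F_t$, $\nabla F_t$, $D^2F_t$ are continuous $L_p$-martingales on $[0,1)$ satisfying (2.1), and*
$$(1-t)|\nabla F_t|^2+\tfrac12(1-t)^2|D^2F_t|^2\le\mathbb E\big((F_1-F_t)^2\mid\mathcal F_t\big). \tag{A.1}$$

*Proof.* Let $\varphi_s$ be the density of $N(0,sI_d)$, so that $F(t,\cdot)=f*\varphi_{1-t}$. Locally uniformly in $(t,x)\in[0,1)\times\mathbb R^d$, each derivative of $\varphi_{1-t}(x-z)$ is bounded by $ce^{c|z|}\varphi_1(z)$. We may therefore differentiate under the integral. Thus $F$ is smooth and $\partial_tF+\frac12\Delta F=0$, and Itô's formula gives (2.1).

Put $s:=1-t$ and $\xi:=(W_1-W_t)/\sqrt s$. Differentiating the kernel gives
$$\sqrt s\,\partial_kF_t=\mathbb E\big((F_1-F_t)\,\xi_k\mid\mathcal F_t\big),\qquad s\,\partial_k\partial_lF_t=\mathbb E\big((F_1-F_t)(\xi_k\xi_l-\mathbf 1_{k=l})\mid\mathcal F_t\big).$$
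Here $F_t$ could be subtracted because the factors involving $\xi$ are centred and independent of $\mathcal F_t$. The variables $\xi_k$, $\xi_k\xi_l$ for $k<l$, and $(\xi_k^2-1)/\sqrt2$ are orthonormal. So (A.1) is Bessel's inequality conditionally on $\mathcal F_t$. As $p\ge2$, it implies that $\nabla F_t$ and $D^2F_t$ lie in $L_p$.

The martingale property follows from Fubini's theorem and the identity $\partial^\alpha\varphi_{1-u}=\varphi_{t-u}*\partial^\alpha\varphi_{1-t}$ for $u<t<1$ and $|\alpha|\le2$. $\square$
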